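\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title[Quantum invariants of typical prime knots]{Quantum invariants distinguish an exponentially small proportion of prime knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider how well quantum invariants separate the prime knots with at most $n$ crossings. Computations have suggested that the number of distinct Jones polynomials is an exponentially small fraction of the number of knots, and the analogous statement is known for alternating links. We prove it for all prime knots, and show that it persists when the invariants of all simple Lie algebras and all their representations are used together. We also obtain a dichotomy for finite type invariants: either they distinguish all oriented knots, or they too take an exponentially small proportion of distinct values. The proofs rest on sparse splicing of a rigid tangle into knot diagrams.
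\end{abstract}

\keywords{prime knots, crossing number, quantum invariants, finite type invariants, mutation}
\maketitle

\section{Introduction}

Since the discovery of the Jones polynomial \cite{Jo}, a basic question about quantum invariants has been how much of a knot they remember. The construction of Reshetikhin and Turaev \cite{RT} attaches an invariant to each finite-dimensional representation of each complex simple Lie algebra, and a few of these are already very effective on the knot tables. Failures are also well known. Conway mutation preserves the Jones, HOMFLYPT and Kauffman polynomials, and mutants have now been tabulated through 16 crossings \cite{GLTZ}. Kuperberg \cite{Ku} showed that there are distinct prime unoriented knots on which all quantum invariants agree. Such examples do not tell us whether failure is the exception or the rule.

Let $\cP_n$ be the set of unoriented prime knots with at most $n$ crossings, up to isotopy, and let $p_n=|\cP_n|$. On the basis of extensive computations, Tubbenhauer and Zhang \cite{TZ} conjectured that the number of values taken on $\cP_n$ by the Jones polynomial, and by several of its relatives, is an exponentially small fraction of $p_n$. The closest known result is due to Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and Zhang \cite{KLTVZ}, who proved exponential decay among prime \emph{alternating links} for invariants insensitive to oriented mutation. In the alternating case the flyping theorem reduces such questions to counting diagrams. This is also the basis of Chapman's pattern theorem \cite{Ch}, which shows that alternating knots form an exponentially small part of $\cP_n$. For general knots no such reduction is available.

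We prove the conjectured decay, and we do so for all quantum invariants at once.

\begin{thm}\label{thm:quantum}
Let $\mathcal Q(K)$ be the collection of the Reshetikhin--Turaev invariants of $K$ for all complex simple Lie algebras and all their finite-dimensional representations. There is $\epsilon>0$ such that for all large $n$:
\begin{enumerate}
\item $\mathcal Q$ takes at most $e^{-\epsilon n}p_n$ values on $\cP_n$;
\item with at most $e^{-\epsilon n}p_n$ exceptions, each knot in $\cP_n$ shares its value with at least $e^{\epsilon n}$ knots in $\cP_n$.
\end{enumerate}
Both statements remain true if all invariants preserved by Conway mutation are added to $\mathcal Q$.
\end{thm}

The theorem applies simultaneously to all colored Jones, HOMFLYPT and Kauffman polynomials, to the double branched cover, and to odd and mod 2 Khovanov homology \cite{Bl}. Since $p_n$ grows only exponentially, the decay cannot be faster than exponential.

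Theorem \ref{thm:quantum} comes from a statement about a local move. Given an oriented knot $J$, tie it into an arc running from the left side of a ball to the right side, and let $R_J$ be the tangle formed by two parallel copies of this arc with the zero framing. A \emph{$(J_0,J_1)$-exchange} replaces a copy of $R_{J_0}$ in a knot by $R_{J_1}$, or conversely.

\begin{thm}\label{thm:exchange}
Let $J_0$ and $J_1$ be distinct oriented knots. There is $\epsilon>0$ such that for all large $n$, the set $\cP_n$ meets at most $e^{-\epsilon n}p_n$ classes of the equivalence relation generated by $(J_0,J_1)$-exchanges.
\end{thm}

Kuperberg \cite{Ku} also proved that if finite type invariants fail to distinguish two oriented knots, then they fail to distinguish two prime unoriented knots. Theorem \ref{thm:exchange} shows that a single failure forces failure almost everywhere. Here two unoriented knots are said to have the same finite type invariants if this holds for some choice of their orientations.

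\begin{thm}\label{thm:vassiliev}
Either finite type invariants distinguish all oriented knots, or conclusions (1) and (2) of Theorem \ref{thm:quantum} hold for the collection of all finite type invariants.
\end{thm}

Our method is adapted from the coupling and splicing argument of Kucherenko and Quas \cite{KQ}. They insert a fixed word into a typical sequence with small frequency $\eta$. The positions of the insertions carry entropy of order $\eta\log(1/\eta)$, which outweighs a cost of order $\eta$, and a condition on overlaps controls the copies of the word that appear by accident. Arguments of this kind are related to Kesten's pattern theorem \cite{Ke}. For us the word is a tangle and the cost is crossing number. To keep the resulting knots prime we extend an idea of Belousov and Malyutin \cite{BM}, who used a single insertion to show that hyperbolic knots are not generic.

Two difficulties have no counterpart for sequences. First, a position in a diagram is not a knot invariant, so different insertions may give the same knot. We therefore splice along the whole boundary of a region of the diagram. This makes the contents of the region recoverable, at a price proportional to its perimeter. The planar separator theorem and a data compression argument show that in a typical knot the contents are worth more than this price. Second, an exchange along a ball that is not visible in a minimal diagram might raise the crossing number a great deal. Knowing that a knot admits many exchanges is thus not enough to bound the number of classes in $\cP_n$. We confine the balls to bounded parts of a minimal diagram by splicing at a second, larger scale.

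We do not estimate $\epsilon$. The argument uses satellite knots, and it leaves open the corresponding question within the class of hyperbolic knots.

Section \ref{sec:notation} records the results that we quote. In Section \ref{sec:construction} we carry out the splicing and show that it can nearly be undone. In Section \ref{sec:sites} we prove that a typical knot offers many distinguishable places to splice. The three theorems are proved in Section \ref{sec:proofs}.

\section{Notation and conventions}\label{sec:notation}

We work in the PL category, and all homeomorphisms preserve orientation. We write $c(K)$ for the crossing number, $G_K=\pi_1(S^3\setminus K)$, and $-J$ for the reverse of $J$. Transverse intersections of a surface with a knot are called \emph{punctures}. A ball is \emph{plain} for a knot, tangle or graph if it meets it in a single unknotted arc.

A \emph{tangle} is a ball with two disjoint proper arcs, its strings. It is \emph{locally unknotted} if every twice-punctured sphere in it bounds a plain ball, and \emph{prime} if in addition it is not rational. In a prime tangle no disc separates the strings, and every proper disc with at most one puncture is parallel into the boundary.

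We use the following results.
\begin{itemize}
\item We have $\liminf p_n^{1/n}\ge2$ \cite{ES} and $\limsup p_n^{1/n}<\infty$ \cite{We}.
\item A tangle is prime if and only if its double branched cover is irreducible with incompressible boundary. A knot that is the union of two prime tangles is prime \cite{Li}.
\item A prime knot is determined up to mirror image by its group \cite{Wh,GL}.
\item For every $r\ge1$, a planar graph with $n$ vertices has a set of $O(n/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices \cite{LT}.
\item There are at most $12^e$ connected planar maps with $e$ edges \cite{Tu}. By adding marked edges, one gets an exponential bound for disconnected graphs in $S^2$ as well.
\item Regard a prime knot or a prime tangle as an irreducible orbifold with cone angle $\pi$. It can be cut along disjoint incompressible tori and four-punctured spheres into parts that are Seifert fibered or atoroidal, and a minimal such system of surfaces is unique up to isotopy \cite{BS}.
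\end{itemize}
We call the parts of the minimal system \emph{canonical}, and shrink them slightly so that they are disjoint. Any disjoint finite-volume hyperbolic suborbifolds with incompressible boundary can be simultaneously isotoped to distinct canonical parts. Indeed, their boundaries extend to a system as above. When redundant surfaces are deleted, a hyperbolic part can absorb only collars, since any larger union is neither atoroidal nor Seifert fibered.

Diagrams lie in an equatorial sphere $S^2\subset S^3$ and carry an orientation and a base point. A knot $K$ coincides with its diagram $D$ outside small balls around the crossings. A \emph{cut system} is a finite set $\cC$ of disjoint circles in $S^2$ that miss these balls and the base point, each of which meets $D$, and does so transversely. We write $v(\cC)$ for the total number of intersection points.

Cap each circle $\gamma$ by an upper and a lower hemisphere, obtaining disjoint spheres $S_\gamma$ with $S_\gamma\cap K=\gamma\cap D$. The circles cut $S^2$ into \emph{regions} $X$, and the spheres cut $S^3$ into corresponding \emph{chambers} $\hat X$. Number the punctures of $\partial\hat X$ in the order in which $K$ reaches them from the base point. Two regions, possibly in different diagrams, have the same \emph{type} if there is a homeomorphism between the pairs $(\hat X,K\cap\hat X)$ that respects the numbering, the circles and the upper hemispheres. We denote by $w(D,\cC)$ the list of the types of all regions, in the order in which $K$ first visits them.

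Each of the two discs bounded by $\gamma$ corresponds to a ball $U$ bounded by $S_\gamma$. The disc and the ball are \emph{inert} if the image of $\pi_1(U\setminus K)$ in $G_K$ is cyclic. This image contains a meridian, so linking number with $K$ then maps it isomorphically onto $\Z$. A circle is \emph{active} if neither of its discs is inert.

\section{Construction of prime knots}\label{sec:construction}

Fix distinct oriented knots $J_0,J_1$. We may assume that they are distinct as unoriented knots. For if $J_1=-J_0$, we replace them by $J_0\#J_0$ and $J_0\#J_1$. These are distinct as unoriented knots by uniqueness of prime factorization, and an exchange for the new pair is an exchange for the old one.

We first build the tangles to be inserted. Let $Q$ be the pretzel tangle formed by two adjacent vertical columns of three crossings, with opposite handedness. Its strings run from left to right, and each of them is unknotted. Its double branched cover is Seifert fibered over a disc with two exceptional fibers of order 3.

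Let $A_i=Q+R_{J_i}$ be the horizontal sum. If $J_i$ is nontrivial, $A_i$ is obtained from $Q$ by drilling out a regular fiber encircling both strings and gluing in the exterior of $J_i$. The double cover is then a union of a Seifert manifold and two knot exteriors along incompressible tori. In all cases $A_i$ is prime, and its strings lie in a Seifert fibered suborbifold.

Let $H$ be the quotient of the exterior of the Whitehead link by a strong inversion. This hyperbolic orbifold consists of $S^2\times[0,1]$ with four arcs, at most one of which has both ends on the inner sphere. Glue $A_i$ to the inner sphere, using the same map for $i=0,1$, chosen so that no closed loop is formed. The result is a tangle $T_i$, which is prime by the double cover criterion. We call $H$ its \emph{shell}. Replacing $T_0$ by $T_1$ is a $(J_0,J_1)$-exchange.

A \emph{copy} of $T_i$ in a knot $K$ is a ball $B$ with $(B,B\cap K)$ homeomorphic to $T_i$. The tangle $Q$ is Krebes's example \cite{Kr} of a tangle that does not embed in the unknot, and we use it to bound the number of copies.

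\begin{lem}\label{lem:color}
Let $Y$ be $S^3$, a ball or a chamber. If $Y$ contains $N\ge1$ disjoint copies of $T_0$ or $T_1$ in a knot $K$, then the image of $\pi_1(Y\setminus K)$ in $G_K$ cannot be generated by $N$ elements. In particular $N\le c(K)$, the knot $K$ is nontrivial, and no copy lies in a plain ball.
\end{lem}

\begin{proof}
A column of three crossings has a Fox 3-coloring with any prescribed pair of colors at the top and the same pair at the bottom. Use $(0,1)$ for the left column of $Q$ and $(1,0)$ for the right. All four ends have color 0. We obtain a surjection from the group of $Q$ to $\F_3\rtimes\{\pm1\}$ that sends the group of the punctured boundary to $\{\pm1\}$.

Use this map in the $j$th coordinate on the copy of $Q$ in the $j$th ball, and linking number modulo 2 elsewhere. Van Kampen's theorem gives a homomorphism $G_K\to\F_3^N\rtimes\{\pm1\}$ that is onto on $\pi_1(Y\setminus K)$. Any generating set of the target contains a reflection, which we may conjugate to $-1$. The translation parts of the other generators must then span $\F_3^N$, so at least $N+1$ generators are needed. The bound $N\le c(K)$ follows from the Wirtinger presentation.
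\end{proof}

A \emph{family} in $K$ is a set of at least two disjoint balls, each a copy of $T_0$ or $T_1$. The next lemma plays the role of the condition on overlaps in \cite{KQ}.

\begin{lem}\label{lem:rigid}
\emph{(a)} The tangles $T_0$ and $T_1$ are not homeomorphic. The self-homeomorphisms of $T_0$ induce a finite number $q$ of mapping classes of its four-punctured boundary.

\emph{(b)} Let $K$ be prime. The tangle complementary to any ball of a family is prime. Any two maximal families are related by an isotopy of $(S^3,K)$.
\end{lem}

\begin{proof}
(a) The shell is the only hyperbolic canonical part of $T_i$ that meets the strings. A homeomorphism $T_i\to T_j$ may therefore be isotoped to preserve the shell, and it then carries $A_i$ to $A_j$. Each string of $A_i$ is knotted as $J_i$, so $i=j$. By Mostow rigidity, the lifts of such maps act on the homology of the boundary torus through a finite group. The map from the mapping class group of the four-punctured sphere to $PSL_2(\Z)$ has finite kernel, so $q$ is finite.

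(b) Let $B$ belong to a family. If its complement contained a local knot, primeness of $K$ would put $B$ in a plain ball. If its complement were rational, another ball of the family would embed in the unknot. Lemma \ref{lem:color} excludes both, so the complement is prime.

It follows that the shells of a family have incompressible boundary and can be isotoped to canonical parts. Suppose that a family exists, fix the canonical parts, and let $\cM$ be the set of all copies whose shell is one of them. Each ball in $\cM$ contains exactly one canonical part homeomorphic to $H$. Hence two balls with different shells miss each other's shells, and so are disjoint. Two different balls with the same shell would cover $S^3$, which is impossible because at least two parts are homeomorphic to $H$. Thus $\cM$ is a family, and every family is isotopic to a subset of it. For a maximal family this subset is all of $\cM$.
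\end{proof}

For a prime knot $K$ that has a family, let $N_0(K)$ be the number of copies of $T_0$ in a maximal family.

We now define the splicing. Let $D$ be a diagram of a knot $K$ and let $\cC$ be a nonempty cut system. The union $\Gamma$ of $K$ and the circles is a connected 4-valent graph with $v(\cC)$ vertices. It has no loops, since $K$ and each circle carry at least two vertices. Around each vertex $z\in\gamma$ choose a small ball $V_z$ with a chart $\phi_z\colon B^3\to V_z$. We require the chart to take the directed first axis to $K$, the second axis to $\gamma$, the plane $\{x_1=0\}$ to $S_\gamma$, and the upper half-ball to the upper side of $S^2$.

Fix two models of $T_0$ in $B^3$ with endpoints $\pm e_1,\pm e_2$. In the first the strings join antipodal points, and in the second they do not. Insert the second model at the first vertex that $K$ meets on each circle, and the first model at all other vertices. Each use of the second model merges a circle with $K$, so the result is a knot $K'$, which we call the \emph{splice} of $(D,\cC)$. There is an integer $c_1$, depending only on the models, such that if $D$ has at most $n$ crossings then
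\begin{equation}\label{eq:cost}
c(K')\le n+c_1v(\cC).
\end{equation}

We call $(D,\cC)$ \emph{admissible} if $\cC$ is nonempty and every sphere that meets $K$ twice and misses the circles bounds a plain ball that misses the circles.

\begin{lem}\label{lem:admissible}
A pair $(D,\cC)$ with $\cC\ne\emptyset$ is admissible in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is prime and all circles are active;
\item[(b)] there is one circle, and both chambers are locally unknotted tangles.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma$ be a sphere as in the definition, and let $\gamma\in\cC$. The curves of $\Sigma\cap S_\gamma$ lie in the open hemispheres. By parity, a curve that is innermost in a hemisphere does not separate the two punctures of $\Sigma$. The two unpunctured discs that it bounds form a sphere, which bounds a ball missing the connected graph $K\cup\gamma$. Pushing across such balls, we can make $\Sigma$ disjoint from $S_\gamma$ by an isotopy fixing $K\cup\gamma$.

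In case (b), $\Sigma$ then lies in a chamber and bounds a plain ball there. In case (a), $\Sigma$ bounds a ball $U$ that is plain for $K$. If $U$ contained a circle $\gamma$, then after the isotopy it would contain one of the balls bounded by $S_\gamma$. That ball would be inert, contrary to assumption.
\end{proof}

\begin{lem}\label{lem:prime}
The splice of an admissible pair is prime.
\end{lem}

\begin{proof}
We first check that every sphere meeting $\Gamma$ in two non-vertex points bounds a ball that is plain for $\Gamma$. If the points are on $K$, this is admissibility. Otherwise, by parity, they lie on one circle. The side not containing $K$ then meets $\Gamma$ in a single arc of this unknotted circle, and so is plain.

Now let $\Sigma$ meet $K'$ twice, and isotope it to minimize the number of curves in which it meets the spheres $\partial V_z$. If there is such a curve, then some innermost disc $\Delta\subset\Sigma$ has at most one puncture. Suppose that $\partial\Delta\subset\partial V_z$. We claim that $\Delta$ is parallel into $\partial V_z$.

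If $\Delta\subset V_z$, this holds because $T_0$ is prime. Otherwise let $\Delta'\subset\partial V_z$ be a disc with the same boundary and at most two punctures, and let $U$ be the ball bounded by $\Delta\cup\Delta'$ that does not contain $V_z$. By parity, $\partial U$ has zero or two punctures. In the first case $U$ misses $\Gamma$. In the second case $U$ is plain for $\Gamma$, since the other side contains a vertex. As $\Gamma$ has no loops, the arc in $U$ then runs from $\Delta$ to $\Delta'$. This proves the claim, which contradicts minimality.

So $\Sigma$ lies inside some $V_z$ or outside all of them, and in either case it bounds a ball that is plain for $K'$. Finally, $K'$ is nontrivial by Lemma \ref{lem:color}.
\end{proof}

The next lemma shows that the splice remembers both the original knot and the contents of the regions, with an ambiguity that we can bound.

\begin{lem}\label{lem:decode}
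As $(D,\cC)$ runs over the admissible pairs with a given splice $K'$ and with $v(\cC)=v$, the pair $(K,w(D,\cC))$ takes at most $\binom{N_0(K')}{v}(4q)^v$ values.
\end{lem}

\begin{proof}
Fix a maximal family $\cM$ in $K'$. For each pair, Lemma \ref{lem:rigid} gives a homeomorphism from its splice to $K'$ that takes the balls $V_z$ to members of $\cM$. We record these members, the one corresponding to the first vertex of $K$, the model used in each, and the isotopy class of the boundary parametrization that each receives from its chart. There are at most $\binom{N_0(K')}{v}\,v\,2^vq^v$ records. It suffices to show that the record determines $(K,w(D,\cC))$.

Take two pairs with the same record. There is a homeomorphism $h$ between their splices that matches the vertex balls. After an adjustment in collars, it agrees on each $\partial V_z$ with the map given by the charts. Redefine $h$ inside the vertex balls using the charts. Then $h(\Gamma_1)=\Gamma_2$. Moreover $h$ takes circles to circles and $K_1$ to $K_2$, preserving the direction and the first vertex. It remains to arrange that $h$ takes hemispheres to the corresponding hemispheres.

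Outside the vertex balls, choose thin tubes around the edges, so that $S_\gamma$ meets the tube of each edge of $\gamma$ in a band. We may assume that $h$ matches the tubes. Let $Y_i$ be the exterior of the vertex balls and tubes. It is irreducible because $\Gamma_i$ is connected, and each hemisphere meets it in a proper disc.

Identify corresponding tubes along the circles by product maps that respect the bands and the charts. On the lateral annulus of the tube of an edge $e$ of $h(\gamma)$, the map $h$ differs from this identification by some number $a_e$ of Dehn twists. The boundaries of the upper discs of $\gamma$ and $h(\gamma)$ are null-homologous in $Y_1$ and $Y_2$. Comparing them gives
$$
\sum_{e\subset h(\gamma)}a_e\mu_e=0\quad\text{in }H_1(Y_2),
$$
where $\mu_e$ is the meridian of $e$. The edge $e$ together with an arc of $K_2$ is a cycle containing no other edge of $h(\gamma)$. Taking linking numbers with this cycle shows that $a_e=0$.

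We may therefore make $h$ equal to the product identification on these tubes. Now the images of the discs in $Y_1$ have the same boundaries as the corresponding discs in $Y_2$. In an irreducible manifold, two systems of disjoint proper discs with the same boundaries are isotopic relative to the boundary. After this isotopy $h$ matches the hemispheres. It thus matches the chambers, with their numberings and their order, and the two lists of types agree.
\end{proof}

We also need to locate the copies of $T_0$ in the splice that were not inserted deliberately.

\begin{lem}\label{lem:accidental}
Let $K'$ be the splice of an admissible pair $(D,\cC)$. Then $K$ contains $N_0(K')-v(\cC)$ disjoint copies of $T_0$ that miss all the spheres $S_\gamma$, $\gamma\in\cC$.
\end{lem}

\begin{proof}
Extend the vertex balls to a maximal family in $K'$, and let $B_1,\dots,B_k$ be the additional copies of $T_0$. Then $k=N_0(K')-v(\cC)$ and $B_j\cap K'=B_j\cap\Gamma$.

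Suppose that the spheres $\partial B_j$ meet the interior of a hemisphere in a closed curve, and take an innermost disc $\Delta$ in the hemisphere. It misses $K'$. Both sides of the relevant sphere $\partial B_j$ are prime tangles, so $\partial\Delta$ bounds an unpunctured disc in $\partial B_j$. The two discs bound a ball missing $\Gamma$ and the vertex balls, and an isotopy across it reduces the number of closed curves. We may thus assume that there are none.

Suppose that some $B_j$ meets a circle $\gamma$. Since $\gamma$ is unknotted, Lemma \ref{lem:color} shows that only one string of $B_j$ lies on $\gamma$. The upper hemisphere then meets $B_j$ in a disc bounded by this string and an arc of $\partial B_j$. The frontier of a neighborhood of this disc separates the two strings, contradicting primeness. Hence every $B_j$ misses the circles, and therefore also the spheres.
\end{proof}

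A first use of the construction lets us compare $p_n$ for different values of $n$.

\begin{lem}\label{lem:growth}
The limit $\lambda=\lim p_n^{1/n}$ exists, and $2\le\lambda<\infty$.
\end{lem}

\begin{proof}
Following \cite{BM}, we note that a diagram of a prime knot has a crossing whose ball lies in no plain ball. Otherwise all Wirtinger generators would be equal. The tangle complementary to such a crossing is locally unknotted, by primeness, and its strings do not join opposite endpoints.

Take such tangles from minimal diagrams of $K_1\in\cP_n$ and $K_2\in\cP_m$. Glue their discs along a circle, rotated so that the result is a knot, and put the base point in the first disc. This gives an admissible pair, whose splice lies in $\cP_{n+m+a}$ with $a=4c_1$. The type of each disc determines the corresponding knot up to the sign of one crossing. Lemmas \ref{lem:color} and \ref{lem:decode} give
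$$
p_np_m\le4(4q)^4(n+m+a)^4\,p_{n+m+a}.
$$
Thus the nondecreasing function $f(n)=\log p_{n-a}$ satisfies
$$f(n+m)\ge f(n)+f(m)-O(\log(n+m))$$
for $n,m\ge a+3$. Halving $k$ repeatedly, we get $f(km)\ge kf(m)-O(k\log m)$, uniformly in $k$ and $m$. Hence $\liminf f(n)/n\ge(f(m)-O(\log m))/m$ for every $m\ge a+3$, and the limit exists. The bounds on $\lambda$ were quoted in Section \ref{sec:notation}.
\end{proof}

\section{Choice of splicing sites}\label{sec:sites}

The idea of this section is that a diagram with little local variety has a short description, so that few knots have such a diagram.

Let $D$ be a diagram of a prime knot $K$ with at most $n$ crossings, and let $r\ge2$ be an integer. An \emph{$r$-division} is a cut system $\cC$ with the following properties, where $c_2$ is the absolute constant provided by the next lemma:
\begin{itemize}
\item $v(\cC)\le c_2n/\sqrt r$, and each circle meets $D$ at most $4r$ times;
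\item each region containing a crossing has at most $r$ crossings and at most $4r$ punctures on its boundary.
\end{itemize}

\begin{lem}\label{lem:division}
For $R\ge r$, the diagram $D$ has an $r$-division $\cC$ and an $R$-division $\cD$ such that the circles of $\cD$ lie in the interiors of crossing-free regions of $\cC$.
\end{lem}

\begin{proof}
Regard $D$ as a 4-valent graph. By the separator theorem, we can delete $O(n/\sqrt R)$ open edges so that each remaining component has at most $R$ vertices. Deleting $O(n/\sqrt r)$ further edges leaves components with at most $r$ vertices. Take thin regular neighborhoods of these two graphs, the second in the interior of the first, and let $\cD$ and $\cC$ consist of their boundary circles. Each deleted edge meets the corresponding boundary twice. A boundary circle missing $D$ bounds a disc that contains no part of $D$ and no circle meeting $D$, and we discard it. The required properties follow.
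\end{proof}

Fix an $r$-division $\cC$, and assume that $n\ge r^2$. A subdisc of an inert disc is inert. Two complementary discs cannot both be inert, since $G_K$ would then be generated by one meridian. It follows that inert discs bounded by circles of $\cC$ are nested or disjoint, and that they contain no active circles.

We call the regions cut out by the active circles \emph{pieces}. Removing the maximal inert discs from a piece leaves a region of $\cC$, which we call its \emph{core}. A piece is \emph{small} if its core contains a crossing, its boundary is nonempty, and it has at most $r^2$ crossings. The other pieces are \emph{large}. For fixed $r$ there are finitely many diagrams of small pieces up to homeomorphism, and hence finitely many types. Let $u(D,\cC)$ be the list of the types of the small pieces, in the order of first visit.

At most $n/r^2$ large pieces have a crossing in their core, so the cores of the large pieces contain at most $n/r$ crossings in total. The \emph{skeleton} is the plane graph formed by the active circles, the boundaries of the cores of the large pieces, and the part of $D$ in those cores. Its vertices are the punctures and crossings lying on it. It has at most $c_3n/\sqrt r$ edges, where $c_3=2c_2+2$.

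The \emph{outline} of $(D,\cC)$ is the skeleton, up to homeomorphism of $S^2$, together with the following data:
\begin{itemize}
\item which edges lie on circles, and which strand is on top at each crossing;
\item for each side of each circle, whether it faces a small piece, the core of a large piece, or an inert disc;
\item for each small piece and each of these inert discs, how $K$ joins its boundary punctures in pairs;
\item the first vertex reached from the base point, and the direction of $K$ there.
\end{itemize}
The first two items involve a bounded number of choices per edge. The third involves at most $4r$ choices for each side of each puncture, and the last involves $O(n)$ choices. Hence there is an absolute constant $c_4$ such that, for fixed $r$ and large $n$, the number of outlines is at most
\begin{equation}\label{eq:outlines}
\exp\big(c_4n\log r/\sqrt r\big).
\end{equation}

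\begin{lem}\label{lem:outline}
The outline and the word $u(D,\cC)$ determine the prime knot $K$ up to mirror image.
\end{lem}

\begin{proof}
By following the edges and the pairings, we recover the order and the direction in which $K$ passes the punctures of the skeleton. This assigns to each small piece its numbering and its letter in $u(D,\cC)$.

Let $Y$ be the complement of the maximal inert balls in the large pieces. We claim that the pair $(Y,K\cap Y)$ is determined, together with the direction of $K$ at its boundary punctures. A homeomorphism between two outlines extends over the chambers of the cores of the large pieces. Over a small piece we use a homeomorphism given by equality of types. On each sphere $S_\gamma$ these maps respect the punctures, the equator and the hemispheres. They are therefore isotopic there relative to the punctures, and can be glued. This proves the claim.

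Now apply van Kampen's theorem. For an inert ball $U$, every loop in $U\setminus K$ with linking number zero is trivial in $G_K$. We may thus replace $\pi_1(U\setminus K)$ by $\Z$ without changing the resulting group, and $\pi_1(\partial U\setminus K)$ maps onto this $\Z$. Consequently $G_K$ is obtained from $\pi_1(Y\setminus K)$ by killing the loops in $\partial Y\setminus K$ with linking number zero. These linking numbers depend only on the directions at the punctures. So $G_K$ is determined, and with it $K$ up to mirror image.
\end{proof}

Let $d=d(r)\ge2$ be an integer bounding the number of types of small pieces. For a type $\tau$ let $\ell(\tau)$ be its number of punctures, and extend $\ell$ additively to words. Given $x\in(0,1)$, we assign to a word $s$ the \emph{weight} $x^{\ell(s)}$. The weight will account for the cost of splicing around the corresponding pieces.

Cut $u(D,\cC)$ into consecutive blocks of $d$ letters and a shorter remainder. A block is \emph{rich} if the distinct letters occurring in it have total weight at least 2.

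\begin{lem}\label{lem:rich}
For each $x\in(0,1)$ there are $r$ and $\delta>0$ with the following property for all large $n$. Choose for each $K\in\cP_n$ any diagram with at most $n$ crossings and any $r$-division. Then, for all but at most $(3/2)^n$ knots, the word $u(D,\cC)$ has at least $\delta n$ rich blocks.
\end{lem}

\begin{proof}
Set $L=2c_2n/\sqrt r$. Each word $u=u(D,\cC)$ satisfies $\ell(u)\le L$, so it has at most $L$ letters and weight at least $x^L$.

A block that is not rich uses one of at most $2^d$ sets of letters, and that set has total weight less than 2. All such blocks together therefore have weight at most $2^d\cdot2^d$. There are at most $d^d$ rich blocks and at most $d^d$ remainders. There are at most $2^{L+1}$ ways to specify the number of blocks and which of them are rich. The words with at most $L$ letters and fewer than $\delta n$ rich blocks thus have total weight at most $2^{L+1}4^Ld^{d(\delta n+1)}$.

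Dividing by $x^L$ bounds the number of such words that occur. By \eqref{eq:outlines} and Lemma \ref{lem:outline}, the number of exceptional knots is at most
$$
4\,(8/x)^{2c_2n/\sqrt r}\,\exp\big(c_4n\log r/\sqrt r\big)\,d^{\,d(\delta n+1)}.
$$
Choosing first $r$ large and then $\delta$ small makes this less than $(3/2)^n$ for large $n$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We compare entropy with cost twice. The first comparison shows that a typical knot already admits linearly many exchanges of bounded cost, since otherwise splicing would produce more prime knots than there are. The second shows that performing a sparse set of these exchanges produces many equivalent knots with few additional crossings.

\begin{lem}\label{lem:cheap}
There are $\alpha>0$ and an integer $C\ge1$ such that for all large $n$, all but at most $e^{-\alpha n}p_n$ knots in $\cP_n$ contain at least $\alpha n$ disjoint parametrized copies of $T_0$ with the following property: replacing any $j$ of them by $T_1$ gives a knot with at most $n+Cj$ crossings.
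\end{lem}

\begin{proof}
Set $\beta=16q\lambda^{c_1}$, and take $r$ and $\delta$ from Lemma \ref{lem:rich} with $x=1/\beta$. Choose $R\ge r$ so large that
\begin{equation}\label{eq:R}
\beta^{c_2/\sqrt R}\le2^{\delta/4}\qquad\text{and}\qquad c_3/\sqrt R\le\delta/8.
\end{equation}
For each $K\in\cP_n$ fix a minimal diagram $D$ and divisions $\cC,\cD$ as in Lemma \ref{lem:division}. Let $M(K)$ be the largest number of disjoint copies of $T_0$ in $K$ that miss the spheres of the active circles of $\cD$. Let $\mathcal F$ be the set of knots for which $u(D,\cC)$ has at least $\delta n$ rich blocks but $M(K)\le\delta n/4$. We first bound $|\mathcal F|$.

For $K\in\mathcal F$, a \emph{selection} is a word $s$ obtained by choosing one letter from each rich block. By the definition of richness, the distinct selections satisfy
\begin{equation}\label{eq:gain}
\sum_s\beta^{-\ell(s)}\ge2^{\delta n}.
\end{equation}
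For each selection choose small pieces of $\cC$ that realize it. Let $\cE$ consist of their boundary circles and the active circles of $\cD$. An active circle of $\cD$ lies neither in a core containing a crossing nor in an inert disc. Hence the chosen pieces are regions of $\cE$, and $s$ is a subsequence of $w(D,\cE)$. Writing $v=v(\cE)$, we have
\begin{equation}\label{eq:v}
v\le\ell(s)+c_2n/\sqrt R\qquad\text{and}\qquad v=O(n).
\end{equation}

By Lemmas \ref{lem:admissible} and \ref{lem:prime} and by \eqref{eq:cost}, the splice $K'$ of $(D,\cE)$ lies in $\cP_{n+c_1v}$. Lemma \ref{lem:accidental} gives $N_0(K')\le v+\delta n/4$. The word $w(D,\cE)$ has at most $v$ letters, and so at most $2^v$ subsequences. By Lemma \ref{lem:decode}, the number of pairs $(K,s)$ that lead to a given $v$ and $K'$ is at most
$$
2^{v+\delta n/4}(4q)^v2^v=2^{\delta n/4}(16q)^v.
$$
By Lemma \ref{lem:growth}, at most $2^{\delta n/4}\beta^v\lambda^{n+o(n)}$ pairs lead to a given $v$. By \eqref{eq:R} and \eqref{eq:v}, each of them has weight $\beta^{-\ell(s)}\le2^{\delta n/4}\beta^{-v}$. Summing over the $O(n)$ values of $v$ and using \eqref{eq:gain}, we obtain
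$$
2^{\delta n}|\mathcal F|\le2^{\delta n/2}\lambda^{n+o(n)}.
$$
Together with Lemma \ref{lem:rich} and $\lambda\ge2$, this shows that $M(K)>\delta n/4$ for all but an exponentially small proportion of $\cP_n$.

Take such a knot, and consider from now on the pieces of the $R$-division $\cD$. Each of the $M(K)$ copies lies in the chamber of a piece $X$. The group $\pi_1(\hat X\setminus K)$ is generated by the Wirtinger generators of the edges of $D\cap X$. The generators belonging to one inert disc are all equal in $G_K$, so the edges in the core suffice to generate the image. By Lemma \ref{lem:color}, the number of copies in $\hat X$ is at most the number of these edges.

The large pieces therefore hold at most $c_3n/\sqrt R\le\delta n/8$ copies in total, while a small piece holds at most $4R$. It follows that at least $\delta n/(32R)$ small pieces contain a copy of $T_0$ in their chamber.

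There are only finitely many diagrams of small pieces. For each one whose chamber contains a copy of $T_0$, fix one parametrized copy and replace it by $T_1$. By general position the resulting arcs can be pushed into a collar of $X$ in $\hat X$, so they have a diagram in $X$ with the same endpoints. Let $C$ bound the numbers of crossings in these finitely many diagrams. Replacements in different pieces can be made independently, and the lemma follows for sufficiently small $\alpha$.
\end{proof}

We can now prove Theorem \ref{thm:exchange}, whose statement we recall.

\begin{thm*}
Let $J_0$ and $J_1$ be distinct oriented knots. There is $\epsilon>0$ such that for all large $n$, the set $\cP_n$ meets at most $e^{-\epsilon n}p_n$ classes of the equivalence relation generated by $(J_0,J_1)$-exchanges.
\end{thm*}

\begin{proof}
Let $K\in\cP_n$ be a knot that is not exceptional in Lemma \ref{lem:cheap}. Take $m=\lceil\alpha n\rceil$ of the copies given by that lemma, and extend them to a maximal family $\cM$. It has $N\le n$ balls. For a set $S$ of $j$ of the $m$ copies, let $K_S$ be the result of replacing them by $T_1$. This knot is equivalent to $K$.

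Make the replacements one at a time. By Lemma \ref{lem:rigid}(b), each step produces a union of two prime tangles. Hence $K_S$ is prime, and $K_S\in\cP_{n+Cj}$. Moreover $\cM$ is a maximal family for $K_S$, since a further ball disjoint from $\cM$ would also be a copy in $K$.

Travel along $K_S$ from a fixed point outside these balls, and write down $i$ at each passage through a copy of $T_i$ in $\cM$. Different sets $S$ give different binary words of length $2N$. By Lemma \ref{lem:rigid}, the knot type of $K_S$ determines this word up to rotation and reversal. So at most $4n$ sets $S$ give the same knot, and the class of $K$ contains at least $\binom mj/(4n)$ members of $\cP_{n+Cj}$.

Set $\eta=e^{-1}\lambda^{-C}$ and $j=\lfloor\eta m\rfloor$. Then
$$
\binom mj\ge\Big(\frac mj\Big)^j\ge e^j\lambda^{Cj}.
$$
Since classes are disjoint, the number of classes containing a non-exceptional knot is at most
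$$
4n\,e^{-j}\lambda^{-Cj}p_{n+Cj}\le e^{-\eta\alpha n+o(n)}p_n.
$$
At most $e^{-\alpha n}p_n$ other classes meet $\cP_n$. The theorem follows for any $\epsilon<\eta\alpha$.
\end{proof}

Suppose that an equivalence relation has at most $e^{-2\epsilon n}p_n$ classes in $\cP_n$. Then its classes with fewer than $e^{\epsilon n}$ members in $\cP_n$ contain at most $e^{-\epsilon n}p_n$ knots of $\cP_n$. Thus conclusion (1) of Theorem \ref{thm:quantum} implies conclusion (2), after halving $\epsilon$. For the two remaining theorems it is therefore enough to find distinct $J_0,J_1$ whose exchange preserves the invariants in question. For this we follow Kuperberg \cite{Ku}.

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Let $J$ be a non-invertible knot \cite{Tr}, and take $J_0=J$ and $J_1=-J$. The tangle $R_{-J}$ is obtained from $R_J$ by a half-turn interchanging its left and right sides. Hence the exchange is a Conway mutation.

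Fix a simple Lie algebra $\mathfrak g$ and a finite-dimensional module $V$ over its quantum group, with generic parameter. The operator assigned to $R_J$ is the operator of the knotted arc $J$ colored by $V_1\otimes V_2$, where each $V_i$ is $V$ or $V^*$ according to the direction of the string. This module is semisimple. By naturality, the operator acts on a simple summand $W$ as the $W$-colored invariant of $J$ divided by the quantum dimension of $W$. These invariants do not detect the orientation of a knot \cite{Ku}, so $R_J$ and $R_{-J}$ have the same operator. The exchange therefore preserves $\mathcal Q$, and Theorem \ref{thm:exchange} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vassiliev}]
Suppose that distinct oriented knots $J_0,J_1$ have the same finite type invariants. Fix an oriented tangle that closes $R_J$ to a knot $K_J$, and let $\nu$ be an invariant of degree at most $k$. Crossing changes at $k+1$ crossings of $J$ correspond to $k+1$ disjoint sets of crossing changes in a diagram of $K_J$, including those that restore the zero framing. The alternating sum of $\nu$ over these sets vanishes. So $J\mapsto\nu(K_J)$ has degree at most $k$, and $\nu(K_{J_0})=\nu(K_{J_1})$. Thus $(J_0,J_1)$-exchanges preserve all finite type invariants, and Theorem \ref{thm:exchange} applies again.
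\end{proof}

\end{document}
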